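\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\E}{\mathcal E}
\newcommand{\Sl}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Ent}{\mathcal H}
\newcommand{\tr}{\mathsf t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimizing Movements in the sliced Wasserstein space]{Minimizing Movements in the sliced Wasserstein space: limit equation, regularity and uniqueness}
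\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper identifies the limit as $\tau\downarrow0$ of the scheme
\[
\rho_\tau^n \text{ minimizes } \E(\cdot)+\frac1{2\tau}\SW(\cdot,\rho_\tau^{n-1})^2,
\qquad \E(\rho):=\int_\Omega\rho\,(\log\rho+V)\dd x,
\]
in which the sliced Wasserstein distance $\SW$ replaces the Wasserstein distance. On any convex domain $\Omega\subset\R^d$, every limit curve is a weak solution to the nonlocal system
\[
\partial_t\hat\rho+\partial_r(\hat\rho\,v)=0,\qquad
\nabla\rho+\rho\nabla V+\rho\int_{\Sp^{d-1}}\theta\,v(t,\theta,\theta\cdot x)\dd\theta=0,
\]
where $\hat\rho$ is the Radon transform of $\rho$. It tends to the Gibbs measure as $t\to\infty$, as conjectured by Bonet, Courty, Septier and Drumetz. On a ball of any dimension, we prove local well-posedness, weak-strong uniqueness, global well-posedness near equilibrium and eventual regularity of all weak solutions. As long as the solution is regular, the whole scheme converges to it at rate $\sqrt\tau$. The main tool is a subdifferentiability property of $\E$ with respect to $\SW$ which holds up to the boundary.
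\end{abstract}

\maketitle

\section*{Introduction}

An implicit Euler step for a gradient flow can be written down as soon as an energy and a distance are available. De Giorgi \cite{DG} built a general notion of evolution on this observation. Given a functional $\E$ on a metric space $(\mathscr X,\mathsf d)$ and a step size $\tau>0$, one solves successively
\begin{equation}\label{scheme}
\rho_\tau^0:=\rho_0,\qquad \rho_\tau^n\text{ minimizes }\E(\cdot)+\frac1{2\tau}\mathsf d(\cdot,\rho_\tau^{n-1})^2,\quad n\ge1,
\end{equation}
and calls $\rho_\tau(t):=\rho_\tau^{\lceil t/\tau\rceil}$ a \emph{discrete solution}. Limits are taken in a fixed topology. For us this will be the narrow topology of probability measures.

\begin{dfn}[\cite{DG}]
The set $\mathrm{GMM}(\rho_0)$ of \emph{Generalized Minimizing Movements} consists of the pointwise limits of discrete solutions along sequences $\tau_k\downarrow0$. If the convergence holds for $\tau\downarrow0$ without passing to a sequence, the limit is a \emph{Minimizing Movement}.
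\end{dfn}

Ambrosio, Gigli and Savar\'e \cite{AGS} showed that $\mathrm{GMM}(\rho_0)$ is nonempty under mild compactness assumptions. In the absence of convexity, two questions have to be answered anew for each distance: which equation do the limit curves solve, and are they unique? For the Wasserstein distance $W_2$ and the free energy
\begin{equation}\label{energy}
\E(\rho):=\int\rho\,(\log\rho+V)\dd x,
\end{equation}
Jordan, Kinderlehrer and Otto \cite{JKO} found the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t\rho=\operatorname{div}(\nabla\rho+\rho\nabla V).
\end{equation}
We take up both questions for the same energy and the sliced Wasserstein distance.

\subsection{The sliced Wasserstein distance}
Let $d\ge2$ and let $\mathrm d\theta$ be the uniform probability measure on the unit sphere $\Sp:=\Sp^{d-1}$. Write $\mu^\theta$ for the image of a probability measure $\mu$ under $x\mapsto\theta\cdot x$. The distance
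\[
\SW(\mu,\nu):=\Big(\int_\Sp W_2(\mu^\theta,\nu^\theta)^2\dd\theta\Big)^{1/2}
\]
was introduced by Rabin, Peyr\'e, Delon and Bernot \cite{RPDB}. It is widely used in imaging and machine learning because it only involves transport problems on the line. It is narrowly lower semicontinuous, and it makes the set $\mathcal P_2(\R^d)$ of probability measures with finite second moment a complete metric space. On bounded domains it metrizes narrow convergence (see \cite{Bon,PS}).

Bonet, Courty, Septier and Drumetz \cite{BCSD} proposed \eqref{scheme} with $\mathsf d=\SW$ as a tractable substitute for the scheme of \cite{JKO}, with \eqref{energy} as a principal example. On compact sets they proved that the steps are well defined and observed that a subsequence converges. They left the study of the limit open, and conjectured that it approaches the same measure as the Wasserstein gradient flow when $t\to\infty$ (\cite{BCSD}, Sect.~3.2). In their experiments the limit looks like the Wasserstein gradient flow run $d$ times faster. The Euler--Lagrange equation of a single step had been derived by Candau-Tilh \cite{CT}.

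Park and Slep\v cev \cite{PS} showed that the sliced Wasserstein space is not a length space and described its tangent structure. They compared $\SW$ with the $\dot H^{-(d+1)/2}$-norm for nondegenerate densities that coincide near the boundary. They also derived gradient flow equations formally, finding an order higher by $d-1$ than in the Wasserstein case, and proved that the slope of a smooth potential energy need not be lower semicontinuous. They name the construction of a well-posedness theory for such equations as an open problem.

Two other evolutions have similar names. In the sliced Wasserstein flow of \cite{Bon,CS}, $\SW^2$ is the energy and $W_2$ is the distance. The Radon--Wasserstein flows of \cite{HSX} are based on a different metric tensor.

\subsection{Our approach to the sliced scheme}\label{setting}
Let $\Omega\subset\R^d$ be open and convex, possibly $\R^d$ itself. Let $V:\R^d\to\R$ be locally Lipschitz and such that $\gamma:=e^{-V}$ is a probability density on $\Omega$. We identify absolutely continuous measures with their densities and write $\Ent(\cdot|\cdot)\in[0,+\infty]$ for the relative entropy. We consider \eqref{scheme} with
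\[
\mathscr X:=\mathcal P_2(\bar\Omega),\qquad \mathsf d:=\SW,\qquad \E:=\Ent(\cdot|\gamma).
\]
We prove that every Generalized Minimizing Movement solves
\begin{align}
\partial_t\hat\rho+\partial_r(\hat\rho\,v)&=0&&\text{in }(0,+\infty)\times\Sp\times\R,\label{sys1}\\
\nabla\rho+\rho\nabla V+\rho\int_\Sp\theta\,v(t,\theta,\theta\cdot x)\dd\theta&=0&&\text{in }(0,+\infty)\times\Omega,\label{sys2}
\end{align}
satisfies an energy inequality, and tends to $\gamma$ as $t\to\infty$ (Thm.~\ref{thmA}). Here $\hat\rho(t,\theta,\cdot)$ is the density of $\rho_t^\theta$. Thus each projection moves with its own scalar velocity $v(t,\theta,\cdot)$, and the average of these velocities equals the force $-\nabla(\log\rho+V)$. In general the solutions are not time changes of solutions to \eqref{FP}, see Ex.~\ref{gauss}.

Our main result, Thm.~\ref{thmB}, concerns the case of a ball. For regular initial data, weak solutions are unique and regular for a positive time, and for all times if the energy is small. Every weak solution becomes regular eventually. On any compact interval of regularity starting at $0$, the scheme converges at rate $\sqrt\tau$. This resembles Leray's picture for the Navier--Stokes equations \cite{Ler}. As there, we do not obtain uniqueness at all times for large data.

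The difficulty is that the system is nonlocal, formally of order $d+1$, and degenerate. Its dissipation behaves like an $H^{(d+1)/2}$-norm of $\log(\rho/\gamma)$, which is enough for continuity in every dimension. However, this norm is weighted by $\hat\rho$. The weight always vanishes at the hyperplanes tangent to $\partial\Omega$, and for a weak solution it might vanish elsewhere. We exclude the second possibility near positive densities by sliding balls against the hyperplanes on which $\hat\rho=0$. We then handle the first by a dyadic decomposition into spherical caps.

Sect.~\ref{sec1} sets up the calculus on the Radon side. Sect.~\ref{sec2} contains the differentiability properties of the distance and of the energy. The theorems are stated in Sect.~\ref{sec31} and proved in Sect.~\ref{sec32}, and Sect.~\ref{sec33} discusses an example and what remains open.

\section{Sliced Wasserstein distance and Radon transform}\label{sec1}

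We endow $Z:=\Sp\times\R$ with the measure $\mathrm d\theta\dd r$. For $f\in L^1(\Omega)$, extended by zero, $\hat f(\theta,r)$ denotes the integral of $f$ over the hyperplane $\Pi_{\theta,r}:=\{x:\theta\cdot x=r\}$. The dual transform is $R^*g(x):=\int_\Sp g(\theta,\theta\cdot x)\dd\theta$. Thus $\|\hat f\|_{L^1(Z)}\le\|f\|_{L^1}$ and $\int_Z\hat f g=\int f\,R^*g$.

For a probability density $\rho$ and $v:Z\to\R$ we set $\|v\|_\rho^2:=\int_Zv^2\hat\rho$. Since $\int_\Sp(\theta\cdot e)^2\dd\theta=1/d$ for unit vectors $e$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CSd}
\int_\Omega|R^*(\theta v)|^2\rho\dd x\ \le\ \frac1d\,\|v\|_\rho^2.
\end{equation}

Let $X_\mu(\theta,\cdot)$ be the quantile function of $\mu^\theta$, and let $\HH:=L^2(\Sp\times(0,1))$. Then
\[
\SW(\mu,\nu)=\|X_\mu-X_\nu\|_\HH
\]
(cf.\ \cite{KPR}). We write $(v\circ X_\rho)(\theta,m):=v(\theta,X_\rho(\theta,m))$, so that $\|v\circ X_\rho\|_\HH=\|v\|_\rho$. If $\rho$ is a density, $\tr_\rho^\mu(\theta,\cdot)$ denotes the nondecreasing map pushing $\rho^\theta$ to $\mu^\theta$. It satisfies $\tr_\rho^\mu\circ X_\rho=X_\mu$.

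The following lemma is one-dimensional in nature; see also \cite{PS}, Sect.~3.

\begin{lem}\label{curves}
Let $(\rho_t)_{t\ge0}$ be a narrowly continuous curve of densities in $\mathcal P_2(\bar\Omega)$. Let $v$ be a Borel function with $\int_0^\infty\|v_t\|_{\rho_t}^2\dd t<+\infty$ and
\begin{equation}\label{CE}
\int_Z\phi\,(\hat\rho_t-\hat\rho_0)=\int_0^t\!\!\int_Z\partial_r\phi\;v_s\,\hat\rho_s\dd s
\qquad\text{for all }t>0,\ \phi\in C_c^\infty(Z).
\end{equation}
Then $t\mapsto X_{\rho_t}$ is locally absolutely continuous in $\HH$ with derivative $v_t\circ X_{\rho_t}$. In particular, $\SW(\rho_s,\rho_t)\le\int_s^t\|v\|_\rho$ for $s<t$.
\end{lem}

\begin{proof}
Test \eqref{CE} with $\chi(\theta)\varphi(r)$, where $\varphi$ and $t$ range over countable dense sets. This shows that, for a.e.\ $\theta$, the curve $\rho_t^\theta$ solves the continuity equation on $\R$ with square integrable velocity $v_t(\theta,\cdot)$. On the line every such velocity is tangent. By Thm.~8.3.1 and Prop.~8.4.6 in \cite{AGS}, the quantile function is therefore locally absolutely continuous in $L^2(0,1)$ with the stated derivative. Now integrate over $\theta$.
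\end{proof}

\begin{dfn}[Sliced slope]
For a probability density $\rho$ on $\Omega$, let $\A(\rho)$ be the set of all $v$ with $\|v\|_\rho<+\infty$ and
\begin{equation}\label{balance}
\nabla\rho+\rho\nabla V+\rho\,R^*(\theta v)=0\qquad\text{in the sense of distributions in }\Omega.
\end{equation}
We set $\Sl(\rho):=\inf\{\|v\|_\rho:v\in\A(\rho)\}$, and $\Sl:=+\infty$ at measures without a density.
\end{dfn}

By \eqref{CSd}, $\A(\rho)$ is a closed affine subset of $L^2(\hat\rho)$, so a finite infimum is attained. In that case $\rho\in W^{1,1}_{\rm loc}(\Omega)$, and the relative Fisher information satisfies
\begin{equation}\label{fisher}
\mathcal I(\rho):=\int_\Omega\frac{|\nabla\rho+\rho\nabla V|^2}{\rho}\dd x\ \le\ \frac1d\,\Sl(\rho)^2.
\end{equation}

\begin{lem}\label{compact}
If $\rho_k\to\rho$ narrowly and $\sup_k\Sl(\rho_k)<+\infty$, then $\rho_k\to\rho$ in $L^1(\Omega)$ and $\Sl(\rho)\le\liminf_k\Sl(\rho_k)$. If $\Omega$ is bounded, then also $\E(\rho_k)\to\E(\rho)$.
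\end{lem}

\begin{proof}
By \eqref{fisher}, $(\rho_k)$ is bounded in $W^{1,1}(\Omega\cap D)$ for every ball $D$. Rellich's theorem and tightness give convergence in $L^1$. If $\Omega$ is bounded, the sequence is also bounded in $L^{d/(d-1)}$, so the energies converge.

Let $v_k\in\A(\rho_k)$ have bounded norms. Along a subsequence, $g_k:=\hat\rho_k^{1/2}v_k$ converges weakly in $L^2(Z)$ to some $g$. Put $v:=\hat\rho^{-1/2}g$ on $\{\hat\rho>0\}$ and $v:=0$ elsewhere. Since $\hat\rho_k^{1/2}\to\hat\rho^{1/2}$ in $L^2(Z)$, we have along this subsequence
\begin{equation}\label{flux}
\|v\|_\rho\le\liminf_k\|v_k\|_{\rho_k},\qquad \hat\rho_kv_k\rightharpoonup\hat\rho v\quad\text{in }L^1(Z).
\end{equation}
For $u\in C_c^\infty(\Omega;\R^d)$ write
\[
\int_\Omega\rho_k\,u\cdot R^*(\theta v_k)\dd x=\int_Zg_kb_k,\qquad b_k:=\hat\rho_k^{-1/2}\,\theta\cdot\widehat{\rho_ku},
\]
with $b_k:=0$ where $\hat\rho_k=0$, and define $b$ from $\rho$ in the same way. We have $|b_k|\le\|u\|_\infty\hat\rho_k^{1/2}$, and $b_k\to b$ a.e.\ along a further subsequence. Hence $b_k\to b$ in $L^2(Z)$, and \eqref{balance} passes to the limit. So $v\in\A(\rho)$. Taking $v_k$ of minimal norm, along a subsequence that realizes the lower limit, finishes the proof.
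\end{proof}

\begin{rem}\label{smooth}
Let $\Omega$ be bounded and let $\rho=\gamma e^{g}$ be a probability density with $g\in H^{(d+1)/2}(\R^d)$. Then $\Sl(\rho)<+\infty$. Indeed, for a Schwartz function $g$, Fourier inversion in polar coordinates gives $g=R^*\psi$, where
\[
\psi(\theta,r)=c_d\int_\R\mathcal Fg(a\theta)\,|a|^{d-1}e^{iar}\dd a,\qquad
\|\partial_r\psi\|_{L^2(Z)}^2=c_d'\int_{\R^d}|\zeta|^{d+1}|\mathcal Fg(\zeta)|^2\dd\zeta.
\]
By density, every $g\in H^{(d+1)/2}$ satisfies $\nabla g=-R^*(\theta v)$ for some $v\in L^2(Z)$. As $\hat\rho$ is bounded, $v\in\A(\rho)$.
\end{rem}

\section{Differentiability properties of the distance and of the energy}\label{sec2}

\subsection{Superdifferentiability of the distance}
For the analysis of one step, a one-sided expansion of $\SW^2$ and a Taylor estimate for test functions are sufficient. This device goes back to \cite{JKO}, and Flei\ss ner \cite{Fl} used it for a distance defined through a lifted transport problem. For the first variation of $\SW^2$, see also \cite{Bon,CT}.

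\begin{prop}\label{onestep}
Let $\mu\in\mathcal P_2(\bar\Omega)$ have finite energy, let $h>0$, and let $\rho$ minimize $\E+\frac1{2h}\SW(\cdot,\mu)^2$. Then $v:=(r-\tr_\rho^\mu)/h$ belongs to $\A(\rho)$ and $\|v\|_\rho=\SW(\rho,\mu)/h$. Moreover, for $\phi\in C_c^\infty(Z)$,
\begin{equation}\label{taylor}
\Big|\int_Z\phi\,(\hat\rho-\hat\mu)-h\int_Z\partial_r\phi\;v\,\hat\rho\,\Big|\ \le\ \frac12\|\partial_r^2\phi\|_\infty\,\SW(\rho,\mu)^2.
\end{equation}
\end{prop}

\begin{proof}
The identity for $\|v\|_\rho$ holds because monotone maps are optimal. Estimate \eqref{taylor} follows from $\int\phi\,\hat\mu=\int\phi(\theta,r-hv)\,\hat\rho$ by Taylor's formula.

Let $u\in C_c^\infty(\Omega;\R^d)$ and $\rho_\eps:=(I+\eps u)_\#\rho$ for small $|\eps|$. The image of $\rho$ under $x\mapsto(\theta\cdot(x+\eps u(x)),\tr_\rho^\mu(\theta,\theta\cdot x))$ couples $\rho_\eps^\theta$ and $\mu^\theta$. Therefore
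\[
\SW(\rho_\eps,\mu)^2\le\SW(\rho,\mu)^2+2\eps h\int_\Omega u\cdot R^*(\theta v)\,\rho\dd x+\eps^2\|u\|_\infty^2.
\]
By a change of variables and dominated convergence,
\begin{align*}
\E(\rho_\eps)-\E(\rho)&=\int_\Omega\big[V(x+\eps u)-V(x)-\log\det(I+\eps Du)\big]\rho\dd x\\
&=\eps\int_\Omega(\nabla V\cdot u-\operatorname{div}u)\,\rho\dd x+o(\eps).
\end{align*}
Minimality of $\rho$, used for both signs of $\eps$, gives \eqref{balance}.
\end{proof}

\subsection{Densities of bounded slope}
In the rest of Sect.~\ref{sec2}, $\Omega=B$ is the open unit ball. We put
\[
\kappa:=\frac{d-1}2,\qquad w(r):=\widehat{1_B}(\theta,r)=c_d(1-r^2)_+^\kappa.
\]
For a ball $D$ let $\|v\|_D^2:=\int_Zv^2\,\widehat{1_D}$. For $M\ge1$ we consider the sets of probability densities
\begin{equation}\label{classes}
\D_M:=\{\rho:\ M^{-1}\le\rho\le M\text{ a.e.\ in }B\},\qquad \K_M:=\{\rho\in\D_M:\ \Sl(\rho)\le M\}.
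\end{equation}
Constants may depend on $d$, $V$ and $M$. We write $a\asymp b$ if $a/C\le b\le Ca$.

If $\alpha$ is the angle between $\theta$ and $x\in B$, then $1-(\theta\cdot x)^2\ge\max\{1-|x|^2,\sin^2\alpha\}$. Hence $w(\theta\cdot x)\ge c_d(1-|x|^2)^{1/4}(\sin\alpha)^{d-3/2}$. The law of $\alpha$ has a density proportional to $(\sin\alpha)^{d-2}$, and so
\begin{equation}\label{kernel}
R^*(1/w)(x)\le C(1-|x|^2)^{-1/4}.
\end{equation}
For $x,y\in B$ let $\Gamma(x,y)$ be the set of $(\theta,r)$ with $r$ between $\theta\cdot x$ and $\theta\cdot y$. The point $z$ of the segment $[x,y]$ at distance $a$ from $x$ satisfies $1-|z|^2\ge a(|x-y|-a)$. Thus
\begin{equation}\label{separate}
\int_{\Gamma(x,y)}\frac1w\ \le\ \int_{[x,y]}R^*(1/w)\dd\mathscr H^1\ \le\ C|x-y|^{1/2}.
\end{equation}

\begin{lem}\label{morrey}
Let $D\subset B$ be a ball of radius $1$ or $1/2$, and let $v\in\A(\rho)$ with $\|v\|_D<+\infty$. Then $\rho=c\,e^{-V-\Psi}$ in $D$, where $c\ge0$ is a constant, $\Psi$ vanishes at the centre of $D$, and
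\[
|\Psi(x)-\Psi(y)|\le C\|v\|_D\,|x-y|^{1/4}\qquad\text{for }x,y\in D.
\]
For $D=B$ we have $\Psi=R^*\psi$ with $\psi(\theta,r):=\int_0^rv(\theta,a)\dd a$. In particular, $\K_M$ is relatively compact in $C(\bar B)$.
\end{lem}

\begin{proof}
We give the proof for $D=B$; the other case follows by translation and dilation. By \eqref{separate},
\[
\int_{\Gamma(x,y)}|v|\le C\|v\|_B|x-y|^{1/4}.
\]
So $\Psi=R^*\psi$ is defined everywhere in $B$ and satisfies the H\"older estimate. Its weak gradient is $R^*(\theta v)\in L^2(B)$. We have $\rho\in W^{1,1}(B)$, $\Psi$ is bounded, and $\rho\nabla\Psi\in L^1(B)$ by \eqref{CSd}. Hence the product rule applies, and \eqref{balance} gives $\nabla(\rho e^{V+\Psi})=0$. For the last assertion, note that $\|v\|_B\le M^{1/2}\|v\|_\rho$ if $\rho\in\D_M$.
\end{proof}

To apply Lem.~\ref{morrey} one needs a lower bound on $\hat\rho$. The next result assumes none. Its last step is a contact set argument of Alexandrov--Bakelman--Pucci type (cf.\ \cite{Sav}).

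\begin{prop}\label{uniform}
Let $\bar\rho$ be continuous and positive on $\bar B$. If $\rho_k\to\bar\rho$ narrowly and $\sup_k\Sl(\rho_k)<+\infty$, then $\|\rho_k-\bar\rho\|_{L^\infty(B)}\to0$.
\end{prop}

\begin{proof}
Let $2m:=\min\bar\rho$, and choose $v_k\in\A(\rho_k)$ of minimal norm.

\emph{Step 1: empty hyperplanes.} By \eqref{fisher} and Lem.~\ref{compact}, the functions $f_k:=\sqrt{\rho_k}$ are bounded in $H^1(B)$ and converge to $\sqrt{\bar\rho}$ in $L^2(B)$. Extending to $\R^d$, one obtains the trace inequality
\[
\int_{\Pi\cap B}f^2\dd\mathscr H^{d-1}\le C\|f\|_{L^2(B)}\|f\|_{H^1(B)}
\]
with one constant for all hyperplanes $\Pi$. Define $\hat\rho_k$ everywhere by means of the traces of $f_k$. The inequality shows, by approximation with smooth functions, that $\hat\rho_k$ is continuous. Applied to $f_k-\sqrt{\bar\rho}$, it shows that $\hat\rho_k$ converges uniformly to the Radon transform of $\bar\rho$. So for large $k$,
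\begin{equation}\label{central}
\hat\rho_k\ge m\,w\qquad\text{for }|r|\le3/4.
\end{equation}
Call $(\theta,r)$ \emph{empty} if $0<r<1$ and $\hat\rho_k(\theta,r)=0$; then $r>3/4$. Let $D_z$ be the open ball with centre $z$ and radius $1/2$, and set
\[
U_k:=\{z\in D_0:\ \theta\cdot z<r-\tfrac12\text{ for all empty }(\theta,r)\},\qquad G_k:=\bigcup_{z\in U_k}D_z\subset B.
\]
The set $U_k$ is convex and contains $0$. It is open, because a limit of empty pairs with $r<1$ is empty. In particular, $\bar D_z\subset G_k$ for $z\in U_k$. For such $z$, the function $\hat\rho_k$ has a positive minimum on the compact set of hyperplanes meeting $\bar D_z$, and so $\|v_k\|_{D_z}<+\infty$. By Lem.~\ref{morrey}, $\rho_k$ is continuous in $G_k$.

\emph{Step 2: the estimate in $G_k$.} Suppose that $z\in U_k$ satisfies
\begin{equation}\label{boot}
\hat\rho_k\ge m\,\widehat{1_{D_z}}.
\end{equation}
Then $\|v_k\|_{D_z}\le m^{-1/2}\Sl(\rho_k)$. Lem.~\ref{morrey} and $\int\rho_k=1$ bound $\rho_k$ in $C^{1/4}(\bar D_z)$, independently of $k$ and $z$. Since $\rho_k\to\bar\rho$ in $L^1(B)$, there are numbers $\eps_k\to0$, independent of $z$, such that \eqref{boot} implies
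\[
e_k(z):=\max_{\bar D_z}|\rho_k-\bar\rho|\le\eps_k.
\]
Condition \eqref{boot} holds whenever $e_k(z)\le m$, and it holds for $z=0$ by \eqref{central}. Take $k$ so large that $\eps_k<m$. The function $e_k$ is continuous on the connected set $U_k$, takes no value in $(\eps_k,m]$, and satisfies $e_k(0)\le\eps_k$. Hence $|\rho_k-\bar\rho|\le\eps_k$ and $\rho_k\ge m$ in $G_k$.

\emph{Step 3: $G_k=B$.} It suffices to show $U_k=D_0$. Otherwise $\partial U_k\cap D_0$ is a nonempty relatively open part of the boundary of a convex body, so it has positive $\mathscr H^{d-1}$-measure. For each of its points $z$ there is an empty $(\theta,r)$ with $\theta\cdot z=r-\frac12$. Let $Y\subset B$ be the set of all contact points $x=z+\theta/2$ obtained in this way. As $\theta$ is an outer normal to $\bar U_k$ at $z$, the nearest point projection onto $\bar U_k$ maps $x$ to $z$. This projection is $1$-Lipschitz, so $\mathscr H^{d-1}(Y)>0$.

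Fix such a point $x$. The trace of $f_k$ vanishes on the hyperplane $\Pi_{\theta,r}$ through $x$. On the other hand, $f_k^2\ge m$ in the ball $D_z\subset G_k$, which has $x$ on its boundary. For small $h>0$, Poincar\'e's inequality gives
\[
c\,m\,h^d\le\int_{B(x,h)}f_k^2\le Ch^2\int_{B(x,h)}|\nabla f_k|^2.
\]
Thus $h^{1-d}\int_{B(x,h)}|\nabla f_k|^2\to+\infty$ as $h\downarrow0$ for all $x\in Y$. But for every integrable function $g$ one has $h^{1-d}\int_{B(x,h)}|g|\to0$ at $\mathscr H^{d-1}$-a.e.\ $x$ (\cite{EG}, Sect.~2.4.3). This is a contradiction.
\end{proof}

\begin{cor}\label{delta}
For $M,L\ge1$ there is $\delta(M,L)>0$ such that
\[
\bar\rho\in\K_M,\quad \Sl(\rho)\le L,\quad \SW(\rho,\bar\rho)\le\delta(M,L)\qquad\Longrightarrow\qquad\rho\in\D_{2M}.
\]
\end{cor}

\begin{proof}
Otherwise there are counterexamples $(\rho_k,\bar\rho_k)$ with $\SW(\rho_k,\bar\rho_k)\to0$. By Lem.~\ref{morrey}, a subsequence of $(\bar\rho_k)$ converges uniformly to a continuous $\bar\rho\in\D_M$. By Prop.~\ref{uniform}, the corresponding $\rho_k$ converge uniformly to $\bar\rho$ as well, so they eventually lie in $\D_{2M}$.
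\end{proof}

\subsection{Subdifferentiability of the energy}
Let $\rho\in\D_M$ and let $\sigma$ be a probability density on $B$ with finite energy. We use the notation
\[
P(\theta,r):=\int_{\{\theta\cdot x>r\}}\rho,\qquad Q(\theta,r):=\int_{\{\theta\cdot x>r\}}\sigma,\qquad
\eta:=Q-P,\qquad \xi:=\tr_\rho^\sigma-r,
\]
and $\|g\|_*^2:=\int_{\{|r|<1\}}g^2/w$. The variable $\theta$ is often suppressed. For $|r|<1$,
\begin{equation}\label{tails}
P(r)\asymp(1-r)^{\kappa+1},\qquad 1-P(r)\asymp(1+r)^{\kappa+1}.
\end{equation}
If $v\in\A(\rho)$, then $\log(\rho/\gamma)+R^*\psi$ is constant by Lem.~\ref{morrey}. Since $\sup_x\int_{\Gamma(0,x)}|v|<+\infty$, Fubini's theorem gives
\begin{equation}\label{identity}
\E(\sigma)-\E(\rho)=\Ent(\sigma|\rho)-\int_B(\sigma-\rho)R^*\psi\dd x=\Ent(\sigma|\rho)-\int_Zv\,\eta.
\end{equation}

We first compare $\|\eta\|_*$ with $\SW$. For bounded densities, estimates of this kind are known \cite{Loe,PS}. Here the unbounded part of $\sigma$ is paid for by a small multiple of the entropy.

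\begin{lem}\label{first}
For every $\eps>0$ we have $\|\eta\|_*\le C_\eps\SW(\rho,\sigma)+\eps\Ent(\sigma|\rho)$. If $\sigma\in\D_M$, then $\|\eta\|_*\le C\,\SW(\rho,\sigma)$.
\end{lem}

\begin{proof}
By the symmetry $(\theta,r)\mapsto(-\theta,-r)$ it suffices to consider $r\ge0$. Integrating over the region between the graphs of $P$ and $Q$ in the two possible orders, we find
\begin{equation}\label{between}
W_2(\rho^\theta,\sigma^\theta)^2=2\int_{-1}^1\Big|\int_{P(r)}^{Q(r)}|P^{-1}(a)-r|\dd a\Big|\dd r.
\end{equation}
Let $K\ge6$ and suppose that $Q(r)\le KP(r)$. For $a$ between $P(r)$ and $Q(r)$, \eqref{tails} gives $1-P^{-1}(a)\le C_K(1-r)$. Hence $\hat\rho\le C_Kw(r)$ between $r$ and $P^{-1}(a)$, and therefore
\[
|P^{-1}(a)-r|\ge\frac{|a-P(r)|}{C_Kw(r)}.
\]
Inserting this into \eqref{between} and integrating over $\theta$, we obtain
\[
\|\eta\,1_{\{r\ge0,\ Q\le KP\}}\|_*\le C_K\,\SW(\rho,\sigma).
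\]
With $K\ge M^2$ this proves the second assertion.

Now let $\sigma_K:=\sigma1_{\{\sigma>K\rho/2\}}$ and $Q_K(r):=\int_{\{\theta\cdot x>r\}}\sigma_K$. Where $Q>KP$, we have $Q\le Q_K+KP/2\le Q_K+Q/2$, so $0\le\eta\le2Q_K$. Minkowski's inequality and \eqref{separate} give
\[
\|Q_K1_{\{r\ge0\}}\|_*\le\int_B\|1_{\Gamma(0,x)}\|_*\,\sigma_K(x)\dd x\le C\int_B\sigma_K\le\frac{C\,\Ent(\sigma|\rho)}{\log(K/2)-1}.
\]
In the last step we used that $\Ent(\sigma|\rho)$ is the integral of the nonnegative function $\sigma\log(\sigma/\rho)-\sigma+\rho$. As $C$ is independent of $K$, it remains to choose $K$ large.
\end{proof}

The second estimate says that $\eta$ and $\hat\rho\,\xi$ agree up to second order.

\begin{lem}\label{second}
Let $\rho\in\K_M$ and $\sigma\in\D_M$. For every $\eps>0$,
\[
\|\eta-\hat\rho\,\xi\|_*\ \le\ \eps\|\sigma-\rho\|_{L^2(B)}^2+C_\eps\SW(\rho,\sigma)^2.
\]
\end{lem}

\begin{proof}
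Put $f:=\sigma-\rho$, $\|f\|:=\|f\|_{L^2(B)}$ and $\tr:=\tr_\rho^\sigma$. By the Cauchy--Schwarz inequality on each hyperplane,
\begin{equation}\label{sections}
\int_{-1}^1\hat f^2/w\dd r\le\|f\|^2\qquad\text{for every }\theta.
\end{equation}
Since $Q(\tr(r))=P(r)$, we have
\begin{equation}\label{etaxi}
\eta(r)=\int_r^{\tr(r)}\hat\sigma(y)\dd y.
\end{equation}
For the same reason, \eqref{tails} for $P$ and $Q$ gives $1\pm\tr(r)\asymp1\pm r$.

For $j\ge0$ let $h:=2^{-j}$ and $I_j:=\{r:h/2<1-|r|\le h\}$. If $r\in I_j$, the interval between $r$ and $\tr(r)$ lies in
\[
I_j^*:=\{y:\ h/C_0\le1-|y|\le C_0h\}
\]
for a suitable constant $C_0$. On $I_j^*$ the functions $w$, $\hat\rho$ and $\hat\sigma$ are comparable to $h^\kappa$. By \eqref{etaxi},
\[
\xi_j(\theta):=\sup_{I_j}|\xi(\theta,\cdot)|\le Ch^{-\kappa}\sup_{I_j}|\eta(\theta,\cdot)|.
\]

\emph{Step 1: the displacement.} The double cap $E_j(\theta):=\{x\in B:|\theta\cdot x|\ge1-C_0h\}$ has volume at most $Ch^{\kappa+1}$. As $\int f=0$, we have $|\eta|\le\int_{E_j(\theta)}|f|$ on $I_j$. Hence
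\[
\xi_j(\theta)^2\le Ch^{1-\kappa}\int_{E_j(\theta)}f^2.
\]
A given point $x$ lies in $E_j(\theta)$ only for a set of directions of measure at most $Ch^\kappa$. We obtain
\begin{equation}\label{caps}
\sup_\theta\xi_j^2\le Ch^{1-\kappa}\|f\|^2,\qquad\int_\Sp\xi_j^2\dd\theta\le Ch\|f\|^2.
\end{equation}
Furthermore $\partial_r\eta=-\hat f$. The one-dimensional interpolation inequality on $I_j$ and \eqref{sections} give
\[
\int_\Sp\xi_j^2\dd\theta\le C_j\big(\|\eta\|_*^2+\|\eta\|_*\|f\|\big).
\]
We use this for finitely many $j$ and \eqref{caps} for the others. With Lem.~\ref{first} and Young's inequality, it follows that for every $\eps>0$
\begin{equation}\label{sum}
\sum_{j\ge0}2^{j/4}\int_\Sp\xi_j^2\dd\theta\ \le\ \eps^2\|f\|^2+C_\eps\SW(\rho,\sigma)^2.
\end{equation}

\emph{Step 2: the derivative of $\hat\rho$.} We claim that, for every $\theta$,
\begin{equation}\label{derivative}
\int_{I_j^*}|\partial_r\hat\rho|^2/w\dd r\le Ch^{\kappa-5/4}.
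\end{equation}
Let $\langle g\rangle_r$ be the mean of $g$ over $\Pi_{\theta,r}\cap B$, so that $\hat\rho=w\langle\rho\rangle_r$. Parametrize this section by $x=r\theta+\sqrt{1-r^2}\,y$ with $y\perp\theta$ and $|y|<1$. Since $\rho\in W^{1,1}(B)$, this gives
\[
|\partial_r\langle\rho\rangle_r|\le(1-r^2)^{-1/2}\langle|\nabla\rho|\rangle_r.
\]
Take $v\in\A(\rho)$ with $\|v\|_\rho\le M$ and set $G:=R^*(v^2w)$. By \eqref{balance} and the Cauchy--Schwarz inequality,
\[
|\nabla\rho|\le C+C\,(R^*(1/w))^{1/2}\,G^{1/2}.
\]
On the section, $1-|x|^2=(1-r^2)(1-|y|^2)$. So \eqref{kernel} yields $\langle R^*(1/w)\rangle_r\le Ch^{-1/4}$ for $r\in I_j^*$, and therefore
\[
|\partial_r\langle\rho\rangle_r|^2\le Ch^{-1}\big(1+h^{-1/4}\langle G\rangle_r\big)\qquad\text{on }I_j^*.
\]
Both caps forming $E_j(\theta)$ have diameter at most $C\sqrt h$. Hence every hyperplane section of $E_j(\theta)$ has area at most $Ch^\kappa$, and
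\[
\int_{I_j^*}\langle G\rangle_r\dd r\le Ch^{-\kappa}\int_{E_j(\theta)}G\dd x=Ch^{-\kappa}\int_Zv^2w\,\widehat{1_{E_j(\theta)}}\le C\|v\|_B^2\le C.
\]
Thus $\int_{I_j^*}|\partial_r\langle\rho\rangle_r|^2\dd r\le Ch^{-5/4}$. Together with $\langle\rho\rangle_r\le M$ and $|w'|\le Cw/h$ on $I_j^*$, this proves \eqref{derivative}.

\emph{Step 3: conclusion.} By \eqref{etaxi}, $\eta-\hat\rho\,\xi=\int_r^{\tr(r)}(\hat\sigma(y)-\hat\rho(r))\dd y$. For $r\in I_j$ it follows that
\[
|\eta-\hat\rho\,\xi|(r)\le\int_{r-\xi_j}^{r+\xi_j}\big(|\hat f|+\xi_j|\partial_r\hat\rho|\big)1_{I_j^*}\dd y.
\]
We apply Young's convolution inequality, then \eqref{sections}, \eqref{derivative} and the first bound in \eqref{caps}:
\[
\int_{I_j}\frac{|\eta-\hat\rho\,\xi|^2}{w}\dd r\le C\xi_j^2\big(\|f\|^2+\xi_j^2h^{\kappa-5/4}\big)\le Ch^{-1/4}\xi_j^2\,\|f\|^2.
\]
Integrating over $\theta$, summing over $j$ and using \eqref{sum}, we arrive at
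\[
\|\eta-\hat\rho\,\xi\|_*\le C\|f\|\big(\eps\|f\|+C_\eps\SW(\rho,\sigma)\big).
\]
The lemma follows by Young's inequality and a change of $\eps$.
\end{proof}

\begin{prop}\label{subdiff}
For every $M\ge1$ there is $\Lambda=\Lambda(M)\ge M$ with the following property. If $\rho\in\D_M$ and $v\in\A(\rho)$ with $\|v\|_\rho\le M$, then
\begin{align}
\E(\sigma)&\ge\E(\rho)-\Lambda\,\SW(\rho,\sigma)&&\text{for all }\sigma\in\mathcal P_2(\bar B),\label{lip}\\
\E(\sigma)&\ge\E(\rho)-\langle v\circ X_\rho,X_\sigma-X_\rho\rangle_\HH-\Lambda\,\SW(\rho,\sigma)^2&&\text{for all }\sigma\in\D_M.\label{sub}
\end{align}
If moreover $\sigma\in\D_M$ and $v'\in\A(\sigma)$ with $\|v'\|_\sigma\le M$, then
\begin{equation}\label{mono}
\langle v\circ X_\rho-v'\circ X_\sigma,\,X_\rho-X_\sigma\rangle_\HH\le2\Lambda\|X_\rho-X_\sigma\|_\HH^2.
\end{equation}
\end{prop}

\begin{proof}
We have $|\int_Zv\,g|\le\|v\|_B\|g\|_*\le M^{3/2}\|g\|_*$ if $g$ vanishes for $|r|\ge1$. So \eqref{lip} follows from \eqref{identity} and Lem.~\ref{first} with $\eps=M^{-3/2}$. For $\sigma\in\D_M$,
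\[
\Ent(\sigma|\rho)\ge\frac1{2M}\|\sigma-\rho\|_{L^2}^2,\qquad \int_Zv\,\xi\,\hat\rho=\langle v\circ X_\rho,X_\sigma-X_\rho\rangle_\HH.
\]
Hence \eqref{sub} follows from \eqref{identity} and Lem.~\ref{second} with $\eps=\frac12M^{-5/2}$. Adding \eqref{sub} to the same inequality with $\rho$ and $\sigma$ exchanged gives \eqref{mono}.
\end{proof}

Inequality \eqref{sub} is a local version, in $\HH$, of the $\varphi$-convexity of Degiovanni, Marino and Tosques \cite{DMT}. The way we use it below to propagate slope bounds is familiar from that theory.

\section{Minimizing Movement approach}\label{sec3}

\subsection{Theorems and assumptions}\label{sec31}
We return to the setting of Sect.~\ref{setting}.

\begin{dfn}[Weak solution]\label{weak}
A narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\mathcal P_2(\bar\Omega)\cap\{\E<+\infty\}$ is a \emph{weak solution} to \eqref{sys1}, \eqref{sys2} if there is a Borel function $v$ such that:
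\begin{enumerate}[\rm(a)]
\item equation \eqref{CE} holds, and $v_t\in\A(\rho_t)$ for a.e.\ $t>0$;
\item the energy inequality
\begin{equation}\label{EDI}
\E(\rho_t)+\frac12\int_s^t\big(\|v\|_\rho^2+\Sl(\rho)^2\big)\ \le\ \E(\rho_s)\qquad\text{for all }t>s
\end{equation}
holds for $s=0$ and, if $\Omega$ is bounded, also for a.e.\ $s>0$.
\end{enumerate}
A time $s$ for which \eqref{EDI} holds is called \emph{admissible}.
\end{dfn}

A weak solution restarted at an admissible time is again a weak solution. Since $\|v_t\|_{\rho_t}\ge\Sl(\rho_t)$ for a.e.\ $t$, \eqref{EDI} and Lem.~\ref{curves} imply
\begin{equation}\label{apriori}
\int_0^\infty\Sl(\rho_t)^2\dd t\le\E(\rho_0),\qquad\SW(\rho_s,\rho_t)^2\le2|t-s|\,\E(\rho_0).
\end{equation}

\begin{thm}\label{thmA}
Let $\Omega\subset\R^d$ be open and convex, let $V:\R^d\to\R$ be locally Lipschitz with $\int_\Omega e^{-V}=1$, and let $\rho_0\in\mathcal P_2(\bar\Omega)$ have finite energy.
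\begin{enumerate}[\rm(1)]
\item Every sequence $\tau_k\downarrow0$ has a subsequence along which the discrete solutions converge. Every element of $\mathrm{GMM}(\rho_0)$ is a weak solution.
\item Every weak solution converges narrowly to $\gamma$ as $t\to\infty$.
\item If $\gamma$ satisfies the logarithmic Sobolev inequality $2\lambda\E\le\mathcal I$ with $\lambda>0$, then every element of $\mathrm{GMM}(\rho_0)$ satisfies $\E(\rho_t)\le e^{-2d\lambda t}\E(\rho_0)$.
\end{enumerate}
\end{thm}

For $\Omega=B$, we call a weak solution \emph{regular} on an interval if it stays in one of the sets $\K_M$ from \eqref{classes} throughout that interval. It is then H\"older continuous in space up to the boundary and bounded away from zero. By Rem.~\ref{smooth}, every density $\rho_0$ with $\log\rho_0+V\in H^{(d+1)/2}(B)$ belongs to some $\K_M$. Other balls reduce to $B$ by translation and scaling.

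\begin{thm}\label{thmB}
Let $\Omega=B$ and let $V$ be as above. For every $M\ge1$ there are $T_M,C_M,\eps_M>0$ such that the following statements hold.
\begin{enumerate}[\rm(1)]
\item \emph{Local regularity.} Every weak solution with $\rho_0\in\K_M$ stays in $\K_{2M}$ on $[0,T_M]$.
\item \emph{Stability and weak-strong uniqueness.} Two weak solutions which stay in $\K_M$ on $[0,T]$ satisfy
\[
\SW(\rho_t,\sigma_t)\le e^{C_Mt}\,\SW(\rho_0,\sigma_0)\qquad\text{for }t\le T.
\]
If a weak solution is regular on $[0,T]$, then all weak solutions with the same initial datum coincide with it on $[0,T]$.
\item \emph{Convergence of the scheme.} If $\rho$ is regular on $[0,T]$, then the discrete solutions starting from $\rho_0$ converge to $\rho$ uniformly on $[0,T]\times\bar B$ as $\tau\downarrow0$. There is a constant $C$ such that, for all small $\tau$,
\[
\sup_{t\le T}\SW(\rho_\tau(t),\rho_t)\le C\sqrt\tau.
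\]
\item \emph{Small energy.} If $\rho_0\in\K_M$ and $\E(\rho_0)\le\eps_M$, there is exactly one weak solution starting from $\rho_0$. It is regular on $[0,+\infty)$ and it is a Minimizing Movement.
\item \emph{Eventual regularity.} Every weak solution is regular on some interval $[T_*,+\infty)$ and converges uniformly to $\gamma$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Proofs}\label{sec32}

\begin{proof}[Proof of Thm.~\ref{thmA}]
\emph{Part (1).} The energy is nonnegative and narrowly lower semicontinuous, and its sublevels are tight. Thus the general theory of \cite{AGS}, Chaps.~2 and 3, applies. The minimizers in \eqref{scheme} exist, and they are unique because $\E$ is strictly convex and $\SW(\cdot,\mu)^2$ is convex. Convergent subsequences exist and have continuous limits (\cite{AGS}, Prop.~2.2.3).

For $t=(n-1)\tau+h$ with $0<h\le\tau$, let $\tilde\rho_\tau(t)$ minimize $\E+\frac1{2h}\SW(\cdot,\rho_\tau^{n-1})^2$; this is De Giorgi's interpolation. Let $v_\tau(t):=v_\tau^n\in\A(\rho_\tau^n)$ be the field given by Prop.~\ref{onestep} for the $n$-th step, and set
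\[
S_\tau(t):=\|v_\tau^n\|_{\rho_\tau^n}=\frac{\SW(\rho_\tau^n,\rho_\tau^{n-1})}\tau,\qquad
\tilde S_\tau(t):=\frac{\SW(\tilde\rho_\tau(t),\rho_\tau^{n-1})}h.
\]
By Lem.~3.1.2 and Thm.~3.1.4 in \cite{AGS}, we have $\E(\rho_\tau^n)\le\E(\tilde\rho_\tau(t))\le\E(\rho_0)$ and
\begin{equation}\label{DG}
\E(\rho_\tau^n)+\frac12\int_{m\tau}^{n\tau}\big(S_\tau^2+\tilde S_\tau^2\big)\dd t=\E(\rho_\tau^m)\qquad\text{for }m\le n.
\end{equation}
Prop.~\ref{onestep} gives $\Sl(\rho_\tau(t))\le S_\tau(t)$ and $\Sl(\tilde\rho_\tau(t))\le\tilde S_\tau(t)$.

Let $\rho_k:=\rho_{\tau_k}$ converge pointwise to $\rho$, and define $\tilde\rho_k,v_k,S_k,\tilde S_k$ accordingly. By minimality, $\tilde\rho_k(t)$ and $\rho_k(t)$ are both within distance $(2\tau_k\E(\rho_0))^{1/2}$ of the previous iterate. Hence $\tilde\rho_k(t)\to\rho_t$ narrowly as well.

As in \cite{Fl}, Sect.~3.2, we obtain strong compactness at fixed times at which the discrete speed is bounded. For all $t,L>0$, Lem.~\ref{compact} gives
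\[
1_{\{S_k(t)\le L\}}\,\|\rho_k(t)-\rho_t\|_{L^1}\to0.
\]
By \eqref{DG}, the set $\{S_k>L\}$ has measure at most $2\E(\rho_0)/L^2$. Consequently $\rho_k\to\rho$ in $L^1((0,T)\times\Omega)$ for every $T$.

The functions $\hat\rho_k^{1/2}v_k$ are bounded in $L^2((0,+\infty)\times Z)$. We can therefore repeat the second part of the proof of Lem.~\ref{compact} with $t$ as an additional variable. Along a subsequence, it yields $v$ such that $v_t\in\A(\rho_t)$ for a.e.\ $t$ and such that the space-time version of \eqref{flux} holds on bounded time intervals. Now sum \eqref{taylor} over the steps up to time $t$. The errors add up to at most $\tau_k\|\partial_r^2\phi\|_\infty\E(\rho_0)$, and the incomplete last step contributes $O(\sqrt{\tau_k})$. In the limit we obtain \eqref{CE}.

By Lem.~\ref{compact}, $\Sl(\rho_t)\le\liminf_k\tilde S_k(t)$. Using Fatou's lemma, \eqref{flux} and the lower semicontinuity of $\E$ in \eqref{DG}, we obtain \eqref{EDI} for every $s$ such that
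\begin{equation}\label{energyconv}
\E(\rho_k(s))\to\E(\rho_s).
\end{equation}
This includes $s=0$. Let $\Omega$ be bounded. By Helly's theorem we may assume that the monotone functions $\E(\rho_k(\cdot))$ converge pointwise. By Fatou's lemma, $(S_k(s))_k$ has a bounded subsequence for a.e.\ $s$, and then Lem.~\ref{compact} identifies the limit as $\E(\rho_s)$. So \eqref{energyconv} holds for a.e.\ $s$.

\emph{Part (2).} Let $t_k\to\infty$. By \eqref{apriori} there are $t_k'\in[t_k,t_k+1]$ with $\Sl(\rho_{t_k'})\to0$. By Lem.~\ref{compact}, every narrow limit point of the tight sequence $(\rho_{t_k'})$ has slope zero, and so it equals $\gamma$. Moreover
\[
\SW(\rho_{t_k},\rho_{t_k'})^2\le\int_{t_k}^\infty\|v\|_\rho^2\to0.
\]
By tightness and the lower semicontinuity of $\SW$, also $\rho_{t_k}\to\gamma$.

\emph{Part (3).} By \eqref{fisher}, $\Sl^2\ge2d\lambda\E$. Thus $S_\tau^2$ and $\tilde S_\tau^2$ are at least $2d\lambda\E(\rho_\tau^n)$ during the $n$-th step. Now \eqref{DG} gives $(1+2d\lambda\tau)\E(\rho_\tau^n)\le\E(\rho_\tau^{n-1})$. Iterate and pass to the limit.
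\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}]
We begin with an estimate that is used several times. Let $s$ be an admissible time of a weak solution, with $\rho_s\in\K_N$ for some $N$. For $h>0$ define $a,b\ge0$ by
\[
a^2:=\frac1h\int_s^{s+h}\|v\|_\rho^2,\qquad b^2:=\frac1h\int_s^{s+h}\Sl(\rho)^2.
\]
Then $\SW(\rho_s,\rho_{s+h})\le ha$. Hence \eqref{EDI} and \eqref{lip} give $a^2+b^2\le2\Lambda(N)a$, so that
\begin{equation}\label{ab}
a\le2\Lambda(N),\qquad b\le\Lambda(N).
\end{equation}
By Lebesgue's differentiation theorem,
\begin{equation}\label{speed}
\|v_t\|_{\rho_t}\le2\Lambda(N)\quad\text{a.e.\ on every interval on which $\rho$ stays in }\K_N.
\end{equation}

\emph{Part (1).} Let $\Lambda:=\Lambda(2M)\ge2M$. The energy is bounded on $\K_M$. By \eqref{apriori} we can therefore choose $T_M>0$, independently of the solution, such that $e^{8\Lambda T_M}\le4$ and $\SW(\rho_t,\rho_0)\le\delta(M,\Lambda)$ for $t\le T_M$. By Cor.~\ref{delta},
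\begin{equation}\label{implication}
t\le T_M,\quad\Sl(\rho_t)\le\Lambda\qquad\Longrightarrow\qquad\rho_t\in\D_{2M}.
\end{equation}
Consider
\[
J:=\{s\in[0,T_M]:\ s\text{ is admissible and }\Sl(\rho_s)^2\le e^{8\Lambda s}\Sl(\rho_0)^2\}.
\]
Then $0\in J$, and $\rho_s\in\K_{2M}$ for $s\in J$ by \eqref{implication}. The set $J$ is closed. Indeed, along a convergent sequence in $J$, Lem.~\ref{compact} gives lower semicontinuity of the slope and convergence of the energy, so \eqref{EDI} passes to the limit.

Let $s\in J$ with $s<T_M$. By \eqref{ab}, there are arbitrarily small $h>0$ with $\Sl(\rho_{s+h})\le\Lambda$. Take such an $h$ with $s+h\le T_M$ and $4\Lambda h\le1$. Then $\rho_{s+h}\in\D_{2M}$ by \eqref{implication}. We may therefore use \eqref{sub} with the element of $\A(\rho_s)$ of minimal norm. Together with \eqref{EDI}, this gives $a^2+b^2\le2\Sl(\rho_s)a+2\Lambda ha^2$, and hence
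\[
b^2\le\frac{\Sl(\rho_s)^2}{1-2\Lambda h}\le(1+4\Lambda h)\Sl(\rho_s)^2\le\frac1h\int_s^{s+h}e^{8\Lambda(t-s)}\Sl(\rho_s)^2\dd t.
\]
So $\Sl(\rho_t)^2\le e^{8\Lambda(t-s)}\Sl(\rho_s)^2$ on a subset of $(s,s+h)$ of positive measure. Almost every time is admissible, so $J$ meets $(s,s+h)$. Thus every point of $J\setminus\{T_M\}$ is a limit from the right of points of $J$. As $J$ is closed and contains $0$, we conclude that $J=[0,T_M]$. In particular, $T_M$ is admissible.

\emph{Part (2).} By \eqref{speed}, inequality \eqref{mono} applies to the two solutions and their velocities for a.e.\ $t\le T$, with the constant $\Lambda':=\Lambda(2\Lambda(M))$. By Lem.~\ref{curves},
\[
\frac{\mathrm d}{\mathrm dt}\|X_{\rho_t}-X_{\sigma_t}\|_\HH^2\le4\Lambda'\|X_{\rho_t}-X_{\sigma_t}\|_\HH^2.
\]
Gronwall's lemma gives the stability estimate.

Now let $\rho$ stay in $\K_M$ on $[0,T]$, and let $\sigma$ be any weak solution with $\sigma_0=\rho_0$. By Part (1), $\sigma$ stays in $\K_{2M}$ on $[0,T_M]$. By stability, $\sigma=\rho$ on $[0,\min\{T_M,T\}]$. If $T_M<T$, then $T_M$ is admissible for both solutions and $\sigma_{T_M}=\rho_{T_M}\in\K_M$. We restart there, and reach $T$ after finitely many repetitions.

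\emph{Part (3).} Let $\rho$ stay in $\K_M$ on $[0,T]$ and put $N:=3\Lambda(M)$. We first show that, for all small $\tau$,
\begin{equation}\label{discrete}
\rho_\tau(t)\in\D_{2N}\quad\text{and}\quad S_\tau(t)\le2N\qquad\text{for }0<t\le T.
\end{equation}

Set $\Lambda_1:=\Lambda(2N)$ and $\Lambda_2:=\Lambda(2\Lambda_1)$. Let $4\Lambda_2\tau\le1$, and fix $T_1>0$ with
\[
e^{4\Lambda_2T_1}\le2,\qquad2T_1\E(\rho_0)\le\delta(N,2\Lambda_1)^2.
\]
Suppose that $\rho_\tau^m\in\K_N$. Write $s_m:=\Sl(\rho_\tau^m)$ and $s_n:=S_\tau(n\tau)$ for $n>m$. We claim that
\begin{equation}\label{induction}
\rho_\tau^n\in\D_{2N}\quad\text{and}\quad s_n\le e^{4\Lambda_2(n-m)\tau}N\le2N\qquad\text{if }0\le(n-m)\tau\le T_1.
\end{equation}
Assume this for $n-1$. Minimality and \eqref{lip} give
\[
\frac\tau2s_n^2\le\E(\rho_\tau^{n-1})-\E(\rho_\tau^n)\le\Lambda_1\tau s_n,
\]
so $s_n\le2\Lambda_1$. By \eqref{DG}, $\SW(\rho_\tau^n,\rho_\tau^m)^2\le2T_1\E(\rho_0)$. Thus $\rho_\tau^n\in\D_{2N}$ by Cor.~\ref{delta}. Next we apply \eqref{mono} to $\rho_\tau^n$ and $\rho_\tau^{n-1}$, with the fields of norms $s_n$ and $s_{n-1}$. Since
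\begin{equation}\label{euler}
v_\tau^n\circ X_{\rho_\tau^n}=\frac{X_{\rho_\tau^n}-X_{\rho_\tau^{n-1}}}\tau,
\end{equation}
we find $s_n^2-s_ns_{n-1}\le2\Lambda_2\tau s_n^2$. Hence $s_n\le e^{4\Lambda_2\tau}s_{n-1}$, which proves \eqref{induction}.

For \eqref{discrete} it suffices to show that every sequence $\tau_k\downarrow0$ has a subsequence along which it holds. Choose a subsequence as in the proof of Thm.~\ref{thmA}. By Part (2), its limit equals $\rho$ on $[0,T]$. The convergence in $\SW$ is uniform on $[0,T]$, because $\SW(\rho_k(s),\rho_k(t))^2\le2(|t-s|+\tau_k)\E(\rho_0)$. If $s<t\le T$ and $s$ satisfies \eqref{energyconv}, then \eqref{DG}, \eqref{lip} and \eqref{speed} give
\[
\limsup_k\frac12\int_{s+\tau_k}^tS_k^2\ \le\ \E(\rho_s)-\E(\rho_t)\ \le\ 2\Lambda(M)^2(t-s).
\]
So any given subinterval of $[0,T]$ contains, for large $k$, a time $t'$ with $S_k(t')\le N$. By Cor.~\ref{delta} and the uniform convergence, $\rho_k(t')\in\D_{2M}$, and hence $\rho_k(t')\in\K_N$. Divide $[0,T]$ into finitely many intervals of equal length at most $T_1/4$. Applying \eqref{induction} from time $0$ and from one such time $t'$ in each interval, we obtain \eqref{discrete} for large $k$.

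Now let $X(t):=X_{\rho_t}$ and $\bar Y(t):=X_{\rho_\tau(t)}$, and let $Y$ be the piecewise affine interpolation of the points $X_{\rho_\tau^n}$ in $\HH$. By \eqref{speed} and \eqref{discrete}, the derivatives $X'$ and $Y'$ have norm at most $2N$, and $\|Y-\bar Y\|_\HH\le2N\tau$. By \eqref{euler} and \eqref{mono},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|X-Y\|_\HH^2=\langle X'-Y',X-\bar Y\rangle_\HH+\langle X'-Y',\bar Y-Y\rangle_\HH\le4\Lambda_1\|X-Y\|_\HH^2+C\tau.
\]
Gronwall's lemma yields the rate. The densities converge uniformly because all of them lie in $\K_{2N}$, which is relatively compact in $C(\bar B)$.

\emph{Part (4).} We may enlarge $M$ so that $M\ge2$ and $\gamma\in\K_{M/2}$. By Pinsker's inequality and Cor.~\ref{delta}, there is $\eps_M\in(0,T_M/4]$ such that $\E(\sigma)\le\eps_M$ and $\Sl(\sigma)\le1$ imply $\sigma\in\K_M$.

Let $\rho$ be a weak solution with $\rho_0\in\K_M$ and $\E(\rho_0)\le\eps_M$. By \eqref{apriori}, every interval of length $T_M/2$ contains an admissible time $s$ with $\Sl(\rho_s)\le1$, and then $\rho_s\in\K_M$. Applying Part (1) at time $0$ and at these times, we see that $\rho$ stays in $\K_{2M}$ forever. Existence follows from Thm.~\ref{thmA}, and the remaining assertions from Parts (2) and (3).

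\emph{Part (5).} By \eqref{apriori} there are admissible times $t_k\to\infty$ with $\Sl(\rho_{t_k})\to0$. By Thm.~\ref{thmA}(2) and Prop.~\ref{uniform}, $\rho_{t_k}\to\gamma$ uniformly. So Part (4) applies to the solution restarted at $t_k$ when $k$ is large. From then on the slope is bounded, and Prop.~\ref{uniform} turns the narrow convergence to $\gamma$ into uniform convergence.
\end{proof}

\subsection{Comments and outlook}\label{sec33}
Gaussian data show both where the factor $d$ observed in \cite{BCSD} comes from and why it does not describe the whole evolution.

\begin{ex}\label{gauss}
Let $\Omega=\R^d$, let $\gamma$ be the standard Gaussian, and let $\rho_0$ be a nondegenerate Gaussian. On the line, $W_2^2$ is at least the squared difference of the means plus the squared difference of the standard deviations, with equality for Gaussians. So if the previous iterate is Gaussian, replacing a competitor by the Gaussian with the same mean and covariance increases neither term in \eqref{scheme}. All iterates and all limit curves are therefore Gaussian.

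Let $m_t$ and $\Sigma_t$ be the mean and covariance of a limit curve. By Lem.~\ref{curves} they are locally absolutely continuous, and
\[
v=\theta\cdot\dot m+\frac{\theta\cdot\dot\Sigma\theta}{2\,\theta\cdot\Sigma\theta}\,(r-\theta\cdot m).
\]
Equation \eqref{sys2} becomes
\begin{equation}\label{ode}
\dot m=-d\,m,\qquad\int_\Sp\frac{\theta\cdot\dot\Sigma\theta}{2\,\theta\cdot\Sigma\theta}\;\theta\otimes\theta\dd\theta=\Sigma^{-1}-I.
\end{equation}
The integral is a positive definite linear function of the symmetric matrix $\dot\Sigma$. Thus \eqref{ode} is a smooth ordinary differential equation, and the whole scheme converges. For $\Sigma_0=I$ we get $\E(\rho_t)=e^{-2dt}\E(\rho_0)$, so the rate in Thm.~\ref{thmA}(3) is sharp.

Now take $\Sigma_0=I+e_1\otimes e_1$. Under \eqref{FP} the covariance stays on the line $I+\R\,e_1\otimes e_1$. If $\dot\Sigma_0=c\,e_1\otimes e_1$ in \eqref{ode}, then the $(2,2)$-entry forces $c=0$, whereas the $(1,1)$-entry forces $c\neq0$. Hence no change of time turns this Minimizing Movement into the Fokker--Planck flow.
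\end{ex}

Three questions are not answered here. First, for large data we do not know whether a regular solution can lose regularity, or uniqueness, between the times $T_M$ and $T_*$. Secondly, Thm.~\ref{thmB} is proved only on balls, whose geometry enters through \eqref{kernel}, the sliding argument and the cap estimates. Finally, the entropy is essential: it provides the compactness in Lem.~\ref{compact} and absorbs the error terms in \eqref{identity}. Our results therefore do not cover the pure potential energies considered in \cite{PS}.

\end{document}
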